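\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Edir}{E^{\mathrm{dir}}}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\VLG}{VLG}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cert}{cert}
\DeclareMathOperator{\snbc}{snbc}
\DeclareMathOperator{\TF}{TangleFree}

\begin{document}

\title[Tangle-Free Hashimoto Traces]
{A Short Proof of the Asymptotic Expansions for Tangle-Free Hashimoto Traces}
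\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a random cover of degree $n$ of a fixed graph, and count its strictly
non-backtracking closed walks of length $k$, discarding the covers that
contain a {\em tangle}. Friedman and Kohler showed that in any algebraic
model the expected count has an expansion in $1/n$ whose coefficients are, up
to a small error, sums of polynomials in $k$ times exponentials in $k$.

We give a short, self-contained proof. The tangles are removed by the
Bonferroni inequalities, and the form of the coefficients is read off from
their generating functions, which are continued meromorphically by one
application of the Weierstrass $M$-test. The convolution estimates,
certificates and M\"obius functions of the original proof are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this article is to give a short proof of the main theorem of
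\cite{FK3}, the expansion theorem on which Friedman and Kohler base their
treatment of the relativized Alon conjecture.

Alon \cite{Alon} conjectured that most $d$-regular graphs have second
eigenvalue at most $2\sqrt{d-1}+\epsilon$. Trace methods were brought to this
problem by Broder and Shamir \cite{BS} and refined by Friedman \cite{F91}, who
proved the conjecture in \cite{F08}. The relativized conjecture \cite{F03}
asks for the analogous bound on the new eigenvalues of a random cover of a
fixed graph $B$. It was proved for regular $B$ by Friedman and Kohler
\cite{FK14} and by Bordenave \cite{Bor}, and for all $B$ by Bordenave and
Collins \cite{BC}. The polynomial method of \cite{CGTV} now gives much shorter
proofs of such bounds. The arguments of \cite{Bor,BC,CGTV} bypass the
expansion studied here; the simplest proof of that expansion known to us is
the one in \cite{FK2,FK3}.

Roughly, the theorem says the following. Let $G$ be a random cover of $B$ of
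degree $n$, and let $H_G$ be its Hashimoto matrix. Then for $k\ll n^{1/2}$,
$$
\EE\bigl[\II_{\TF(\ge\nu,<r)}(G)\Trace(H_G^k)\bigr]
=c_0(k)+\cdots+c_{r-1}(k)/n^{r-1}+O_k(1/n^r).
$$
The point is the shape of the $c_i(k)$: up to an error of exponential growth
rate $\nu$, each is a finite sum of terms $p(k)\lambda^k$, where $p$ is a
polynomial and $\lambda$ is an eigenvalue of the model.

Our proof differs from that of \cite{FK2,FK3} in three ways.
\begin{enumerate}
\item We expand the indicator function in the binomial coefficients
$\binom Xj$, where $X$ is the number of minimal tangles in $G$. The Bonferroni
inequalities \cite{Bon} bound the remainder. This replaces the M\"obius
function on unions of tangles and the estimates for its truncations.
\item We use one threshold $L$, chosen larger than the size of every minimal
tangle. The combinatorics of a walk together with a set of minimal tangles is
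unchanged when all longer paths are shortened to length $L$. This replaces the
certificates, the inclusion-exclusion over them, and the separate expansion
theorems for walks and for walks paired with subgraphs.
\item We study $\sum_k c_i(k)z^k$ in place of $c_i(k)$. A long path that is
traversed $m$ times contributes a factor $Q(z^m)$, with $Q$ rational, and only
$m=1$ can produce a pole in the disc $|z|<1/\nu$. This replaces the
convolution estimates of \cite{FK2}.
\end{enumerate}

Several ingredients are borrowed. Sorting walks by homotopy type, edge lengths
and multiplicities, and singling out the edges traversed once, goes back to
\cite{BS,F91}. A division into long edges and edges of fixed length is used in
\cite{F08}, as is the removal of tangles by inclusion-exclusion; see \cite{AM}
for a version of the latter on surfaces. Certified walks are due to Friedman
and Kohler \cite{FK14,FK3}. Our proof that there are finitely many minimal
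tangles is a shortened form of the compactness argument of
\cite[Lemma~9.2]{F08} and \cite[Section~7]{FK3}. Generating functions of the
coefficients, without the removal of tangles, were considered in \cite{F14},
where a meromorphic continuation is conjectured. No result of these papers is
used in our proofs.

Section~\ref{se_defs} contains the definitions, and Section~\ref{se_main}
states the main theorems and compares them with the statements printed in
\cite{FK3}. Section~\ref{se_plan} states three auxiliary results, which are
proved in Sections~\ref{se_finite}--\ref{se_moment} and combined in
Section~\ref{se_end}. Section~\ref{se_eigs}, on which the proof does not
depend, discusses the definition of the eigenvalues of a model.

\section{Review of the Main Definitions}\label{se_defs}

We follow \cite{FK1,FK3}, omitting what we do not need.

\subsection{Graphs and Walks}

A {\em graph} $G$ has finite sets $V_G$ of vertices and $\Edir_G$ of directed
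edges, a tail map $t\colon\Edir_G\to V_G$, and an involution $\iota$ of
$\Edir_G$; the head of $e$ is $t(\iota e)$. The set $E_G$ of {\em edges} is
the set of orbits of $\iota$. A fixed point of $\iota$ is a {\em half-loop},
and any other edge with equal endpoints is a {\em whole-loop}. The {\em degree}
of $v$ is the number of directed edges with tail $v$, and $G$ is {\em pruned}
if all degrees are at least two. The {\em order} of $G$ is
$\ord(G)=\#E_G-\#V_G$. A connected subgraph of a connected graph $G$ has order
at most $\ord(G)$, since it can be grown to $G$ by steps that add one edge and
at most one vertex.

A walk $w=(e_1,\ldots,e_k)$, of length $|w|=k\ge1$, is {\em non-backtracking}
if $e_{i+1}\ne\iota e_i$ for $i<k$. It is {\em SNBC} (strictly
non-backtracking closed) if it is also closed and $e_1\ne\iota e_k$. Its
{\em visited subgraph} is the smallest subgraph containing it; for an SNBC walk
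this is connected and pruned. The {\em Hashimoto matrix} $H_G$ is indexed by
$\Edir_G$, with $(e,e')$ entry $1$ if $(e,e')$ is a non-backtracking walk and
$0$ otherwise. So $\Trace(H_G^k)$ counts the SNBC walks of length $k$. We write
$\snbc_{\ge r}(G,k)$ for the number of these whose visited subgraph has order
at least $r$, and $\mu_1(G)$ for the spectral radius of $H_G$.

A non-negative matrix $M$ has spectral radius less than $1$ iff
$\sum_k\Trace(M^k)$ converges, because $\sum_k\Trace(M^k)z^k$ has a pole at the
reciprocal of each nonzero eigenvalue. Hence
\begin{equation}\label{eq_criterion}
\mu_1(G)<\nu\quad\Longleftrightarrow\quad
\sum_{w\text{ SNBC in }G}\nu^{-|w|}<\infty .
\end{equation}
In particular, passing to a subgraph cannot increase $\mu_1$.

\subsection{$B$-Graphs and Models}

Throughout, $B$ is a fixed graph and $\mu=\mu_1(B)$. A {\em $B$-graph} is a
graph with a morphism to $B$. It is {\em \'etale} (respectively, a
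{\em cover}) if the directed edges leaving each vertex map injectively
(respectively, bijectively) to those leaving its image. A cover has
{\em degree $n$} if there are $n$ vertices over each vertex of $B$. An SNBC
walk in such a cover $G$ projects to an SNBC walk, and is determined by this
projection and its first vertex. Hence
\begin{equation}\label{eq_trivial}
\Trace(H_G^k)\le n\Trace(H_B^k)\le(\#\Edir_B)\,n\mu^k,
\qquad \mu_1(G)\le\mu .
\end{equation}
For $B$-graphs $S$ and $G$, let $N(S,G)$ be the number of injective morphisms
$S\to G$ over $B$. The vectors $\mathbf a_S$ and $\mathbf b_S$ record the
number $a_S(f)$ of directed edges of $S$ over each $f\in\Edir_B$ and the number
$b_S(v)$ of vertices over each $v\in V_B$.

A {\em model} is a family of finite probability spaces $\cC_n(B)$ of covers of
degree $n$, where $n$ ranges over an infinite set of positive integers. The
symbols $\EE$ and $\Prob$ refer to $G\in\cC_n(B)$. A $B$-graph $S$
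{\em occurs} if $\EE[N(S,G)]>0$ for all large $n$, and a graph occurs if some
$B$-graph structure on it does.

\subsection{Asymptotic Expansions}

A function of $k$ is {\em of growth $\rho$} if it is $O((\rho+\epsilon)^k)$ for
every $\epsilon>0$. It is {\em $(B,\nu)$-bounded with bases in $\Lambda$} if it
is the sum of a function of growth $\nu$ and finitely many terms
$p(k)\lambda^k$, with $p$ a polynomial, $\lambda\in\Lambda$ and
$|\lambda|\le\mu$. A function $f(k,n)$ has a {\em $(B,\nu)$-bounded expansion
to order $r$ with bases in $\Lambda$} if there is a $C$ such that
$$
f(k,n)=c_0(k)+\cdots+c_{r-1}(k)/n^{r-1}+O(1)c_r(k)/n^r
\qquad\text{for }1\le k\le n^{1/2}/C,
$$
where $c_0,\ldots,c_{r-1}$ are $(B,\nu)$-bounded with bases in $\Lambda$, and
$c_r$ is of growth $\mu$.

\subsection{Tangles}

A {\em $(\ge\nu)$-tangle} is a connected graph $\psi$ with $\mu_1(\psi)\ge\nu$.
It is a {\em $(\ge\nu,<r)$-tangle} if also $\ord(\psi)<r$, and such a tangle is
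{\em minimal} if no proper subgraph is one. The graphs with no
$(\ge\nu,<r)$-tangle as a subgraph form the class $\TF(\ge\nu,<r)$.

\subsection{Variable-Length Graphs and Skeleta}\label{su_skeleta}

Let $T$ be a graph, and let $\ell$ assign a positive integer length to each
edge, with length $1$ on half-loops. The graph $\VLG(T,\ell)$ is obtained by
subdividing each edge $e$ into a path of length $\ell(e)$. Every pruned
subgraph of $\VLG(T,\ell)$ is the subdivision of a subgraph of $T$. The SNBC
walks in $\VLG(T,\ell)$ that start at a vertex of $T$ are the subdivisions of
the SNBC walks $w$ in $T$, and have lengths
$$
|w|_\ell=\sum_{e\in E_T}m_w(e)\ell(e),
$$
where $m_w(e)$ is the number of times $w$ traverses $e$, in either direction.

Conversely, let $S$ be pruned, and let $\deg'$ denote the degree with
half-loops counted twice. Call $v$ a {\em branch vertex} if $\deg'(v)\ge3$.
Since
$$
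2\ord(S)=\sum_{v\in V_S}\bigl(\deg'(v)-2\bigr),
$$
there are at most $2\ord(S)$ branch vertices, and there is at least one iff
$\ord(S)>0$. All other vertices have degree two and carry no half-loop, so a
component with no branch vertex is a cycle. Suppose that $V\subset V_S$
contains all the branch vertices and meets every component. Suppressing the
vertices outside $V$ then writes $S=\VLG(T,\ell)$ with $V_T=V$. We call $T$ the
{\em skeleton of $S$ on $V$}. It is pruned, has the same order as $S$, and has
$\#V+\ord(S)$ edges.

\subsection{Wordings and $B$-Types}

We view walks in $B$ as words over the alphabet $\Edir_B$. A {\em wording} $W$
of a pruned graph $T$ assigns to each $e\in\Edir_T$ a non-backtracking walk
$W(e)$ in $B$, so that $W(\iota e)$ is the reverse of $W(e)$, each half-loop is
assigned a single half-loop, and the first vertex of $W(e)$ depends only on
$t(e)$. Writing $\ell_W(e)=|W(e)|$, the wording makes $\VLG(T,\ell_W)$ into a
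$B$-graph, which we denote by $T_W$.

Orient the edges of $T$. Let $\cR(e)$, for $e\in E_T$, be regular languages
such that every choice of one word $W(e)\in\cR(e)$ for each edge defines a
wording. The set of these wordings is called a {\em $B$-type}.

\subsection{Algebraic Models}

For an SNBC walk in $B$ of length $k$, the cycle of length $k$ labelled by it
is an \'etale $B$-graph. Let $h(k)$ be the number of such walks whose cycle
does not occur.

\begin{definition}
A model is {\em algebraic} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] For each $r\ge1$ there is a $g$ of growth $\mu$ with
$\EE[\snbc_{\ge r}(G,k)]\le g(k)/n^r$ for $k\le n/4$.
\item[(A2)] Each pruned $B$-graph $S$ has real coefficients
$c_0(S),c_1(S),\ldots$ with the following property. For each $s$ there are a
constant $C$ and a function $g$ of growth $1$ such that
$$
\Bigl|\EE[N(S,G)]-\sum_{i<s}c_i(S)/n^i\Bigr|\le g(\#E_S)/n^s
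$$
whenever $\ord(S)<s$ and $\#\Edir_S\le n^{1/2}/C$. If $S$ occurs, then
$c_i(S)=0$ for $i<\ord(S)$ and $c_{\ord(S)}(S)>0$. If not, then all $c_i(S)$
vanish, and so does $\EE[N(S,G)]$ in the stated range.
\item[(A3)] Each cycle $S$ that occurs has $c_0(S)=1$, and $h$ is of growth
$\mu^{1/2}$.\footnote{In \cite{FK3} the cycles are counted up to isomorphism,
which changes $h$ by a factor of at most $2k$, and $\mu$ is written as $d-1$ in
this condition.}
\item[(A4)] The wordings of each pruned graph $T$ are partitioned into finitely
many $B$-types. On each of these types, either all the $T_W$ occur or none do,
and each $c_i(T_W)$ is a polynomial in $(\mathbf a_{T_W},\mathbf b_{T_W})$.
\end{enumerate}
\end{definition}

A {\em weight} is a function $p(u)$ of a word $u$ that is a polynomial in the
numbers $|u|_f$ of occurrences of the letters $f$. The next lemma is the usual
transfer-matrix method \cite[Section~4.7]{Sta}.

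\begin{lemma}\label{le_regular}
Let $R$ be a language of non-backtracking walks in $B$, accepted by a
deterministic finite automaton with adjacency matrix $M$, and let $p$ be a
weight. Then $F_{R,p}(x)=\sum_{u\in R}p(u)x^{|u|}$ converges for $\mu|x|<1$. It
is a rational function whose poles are reciprocals of eigenvalues of $M$.
\end{lemma}
\begin{proof}
The number of non-backtracking walks of length $k$ is the sum of the entries of
$H_B^{k-1}$, which gives the convergence. Let $M_f$ be the matrix of the
transitions labelled $f$, so that $M=\sum_fM_f$. Then
$\sum_{u\in R}x^{|u|}\prod_fy_f^{|u|_f}$ is a sum of entries of
$(I-x\sum_fy_fM_f)^{-1}$. Apply $p$, with $y_f\,\partial/\partial y_f$ in place
of $|u|_f$, and set all $y_f=1$. The result is $F_{R,p}$, with a power of
$\det(I-xM)$ as denominator.
\end{proof}

The {\em eigenvalues} of $R$ are the reciprocals of the poles of the functions
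$F_{R,p}$. Given an algebraic model, we fix any choice of $B$-types as in (A4).
The set of eigenvalues of all their languages is denoted by $\Lambda$ and
called the set of {\em eigenvalues of the model}.

\section{Main Theorems in This Article}\label{se_main}

\begin{theorem}\label{th_main}
Let $\cC_n(B)$ be an algebraic model over a graph $B$ with $\mu=\mu_1(B)>1$.
Let $r\ge1$ be an integer and let $\nu\ge\mu^{1/2}$.
\begin{enumerate}
\item The function
$$
f(k,n)=\EE\bigl[\II_{\TF(\ge\nu,<r)}(G)\Trace(H_G^k)\bigr]
$$
has a $(B,\nu)$-bounded expansion to order $r$ with bases in $\Lambda$. Its
leading coefficient is
\begin{equation}\label{eq_c0}
c_0(k)=\sum_{k'\mid k}\bigl(\Trace(H_B^{k'})-h(k')\bigr)
=\Trace(H_B^k)-h(k)+O(k)\mu^{k/2}.
\end{equation}
\item There are constants $\widetilde c_i$ such that for every $s\ge1$,
$$
\Prob[\TF(\ge\nu,<r)]
=1+\widetilde c_1/n+\cdots+\widetilde c_{s-1}/n^{s-1}+O(1/n^s).
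$$
Let $j_0\le\infty$ be the least order of a $(\ge\nu)$-tangle that occurs. If
$j_0<r$, then $\widetilde c_i=0$ for $1\le i<j_0$ and $\widetilde c_{j_0}<0$.
If $j_0\ge r$, then the probability equals $1$ for large $n$.
\end{enumerate}
\end{theorem}

This is Theorem~3.1 of \cite{FK3}. Three remarks are needed to compare the two
statements.
\begin{enumerate}
\item The formula for $c_0$ printed there omits $h$. This term vanishes when
all \'etale cycles occur, as in the permutation model, but it is needed in
general. In the cyclic model over a bouquet of whole-loops, a cover of degree
$n\ge2$ has no loops, so $f(1,n)=0$. A correction of this kind appears in
\cite[Theorem~5.2]{FK3}.
\item The coefficient of index $j_0$ is printed there as positive. That is its
sign for the complementary event, as in the proof given there, and it
presupposes $j_0<r$.
\item In \cite{FK3} the eigenvalues of a language are defined using only the
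weight $p=1$, and a set of eigenvalues of the model is any set containing those
of some choice of $B$-types. Our $\Lambda$ is therefore such a set.
Section~\ref{se_eigs} shows that the types can be chosen, once for the model,
so that their eigenvalues in this narrower sense already include $\Lambda$, and
that for strongly algebraic models every choice will do. We do not claim that
the weight $p=1$ suffices for every choice of types in every algebraic model.
\end{enumerate}

The other main result of \cite{FK3}, its Theorem~3.2, comes out along the way.

\begin{theorem}\label{th_extra}
If a connected, pruned $B$-graph $S$ of positive order occurs in an algebraic
model, then $\Prob[N(S,G)>0]\ge C'n^{-\ord(S)}$ for some $C'>0$ and all large
$n$.
\end{theorem}

\section{Binomial Moments and Theorem~\ref{th_main}}\label{se_plan}

Fix $\nu>1$ and $r\ge1$. From now on, a {\em tangle} is a
$(\ge\nu,<r)$-tangle. Let $X=X(G)$ be the number of subgraphs of $G$ that are
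minimal tangles, so that $G$ is tangle-free iff $X=0$. For integers $X\ge0$ and
$J\ge1$, the Bonferroni inequalities give
\begin{equation}\label{eq_bonf}
\Bigl|\II_{X=0}-\sum_{j<J}(-1)^j\binom Xj\Bigr|\le\binom XJ ;
\end{equation}
indeed, the sum is $1$ if $X=0$, and is $(-1)^{J-1}\binom{X-1}{J-1}$ otherwise.
The following three results allow us to take expected values in
\eqref{eq_bonf}, with or without a count of walks as a factor.

\begin{lemma}\label{le_finite}
Every minimal tangle is pruned and of positive order, and there are only
finitely many of them up to isomorphism.
\end{lemma}

\begin{theorem}\label{th_ind}
In an algebraic model, let $\Psi$ be a finite set of connected, pruned
$B$-graphs of positive order, and let $Y$ be the number of $B$-subgraphs of $G$
isomorphic to a member of $\Psi$.
\begin{enumerate}
\item If $s\ge1$ and $J=8^s$, then $\EE\binom YJ=O(n^{-s-1})$.
\item $\Prob[Y=0]$ has an asymptotic expansion in $1/n$ to every order.
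\item If $j_0$ is the least order of a member of $\Psi$ that occurs, then
$\Prob[Y>0]$ lies between two positive multiples of $n^{-j_0}$ for large $n$.
If no member occurs, then $Y=0$ for large $n$.
\end{enumerate}
\end{theorem}

As in \cite{FK3}, an SNBC walk is {\em certified} if its visited subgraph $S$
has $\ord(S)<r$ and $\mu_1(S)<\nu$. Since $S$ is connected, it is equivalent to
require that $\ord(S)<r$ and that $S$ contain no minimal tangle. Let
$\cert(G,k)$ be the number of certified walks of length $k$ in $G$.

\begin{theorem}\label{th_moment}
Under the hypotheses of Theorem~\ref{th_main}, for each $j\ge0$ the function
$$
f_j(k,n)=\EE\Bigl[\binom Xj\cert(G,k)\Bigr]
$$
has a $(B,\nu)$-bounded expansion to order $r$ with bases in $\Lambda$. Its
leading coefficient is \eqref{eq_c0} if $j=0$, and is zero if $j\ge1$.
\end{theorem}

\section{Finiteness of Minimal Tangles}\label{se_finite}

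For a graph $T$ with edge lengths $\ell$, let $M(T,\ell)$ be $H_T$ with each
row $e$ multiplied by $\nu^{-\ell(e)}$. We use the following form of what
\cite{F08} calls Shannon's algorithm:
\begin{equation}\label{eq_shannon}
\mu_1\bigl(\VLG(T,\ell)\bigr)<\nu
\quad\Longleftrightarrow\quad
M(T,\ell)\text{ has spectral radius less than }1 .
\end{equation}
To see this, note that an SNBC walk in $\VLG(T,\ell)$ amounts to an SNBC walk
$w=(e_1,e_2,\ldots)$ in $T$ together with one of the $\ell(e_1)$ steps along
$e_1$ at which to start. So the series \eqref{eq_criterion} for $\VLG(T,\ell)$
is $\sum_w\ell(e_1)\nu^{-|w|_\ell}$. It converges iff
$\sum_w\nu^{-|w|_\ell}=\sum_k\Trace(M(T,\ell)^k)$ does.

\begin{proof}[Proof of Lemma~\ref{le_finite}]
Deleting a leaf and its edge preserves connectedness, the order and the set of
SNBC walks. A single vertex of degree at most one has no SNBC walks. So a
minimal tangle is pruned. It is not a cycle, since a cycle has $\mu_1=1$, so it
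has positive order. Its skeleton on its branch vertices has fewer than $3r$
edges.

If there were infinitely many minimal tangles, we could therefore find a single
$T$ and distinct $\ell_1,\ell_2,\ldots$ such that each $\VLG(T,\ell_i)$ is a
minimal tangle. After passing to a subsequence, for each edge $e$ the length
$\ell_i(e)$ is either constant or tends to infinity, and the latter happens for
some $e$. Let $T'$ be $T$ without the growing edges, and let $\ell'$ be the
constant lengths on $T'$.

The matrices $M(T,\ell_i)$ have spectral radius at least $1$, and hence so does
their limit. In the limit the rows of the growing edges vanish, so its nonzero
eigenvalues are those of $M(T',\ell')$. By \eqref{eq_shannon}, some component
of $\VLG(T',\ell')$ has $\mu_1\ge\nu$. This component is a proper connected
subgraph of $\VLG(T,\ell_1)$, so it has order less than $r$ and is a tangle.
This contradicts minimality.
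\end{proof}

\section{Proof of Theorem~\ref{th_ind}}\label{se_ind}

For $j\ge1$, sort the $j$-element sets of subgraphs counted by $Y$ according to
their union. This gives
\begin{equation}\label{eq_unions}
\binom Yj=\sum_U\alpha_j(U)N(U,G),
\end{equation}
where $U$ runs over the finitely many isomorphism classes of $B$-graphs that
are unions of $j$ distinct copies of members of $\Psi$. The constant
$\alpha_j(U)>0$ is the number of ways to write $U$ as such a union, divided by
the number of automorphisms of $U$ over $B$. Each $U$ is pruned, so by (A2)
each $\EE\binom Yj$ has an expansion in $1/n$ to every order.

Every component of $U$ has a branch vertex, and the skeleton of $U$ on its
branch vertices has at most $3\ord(U)$ edges. Distinct nonempty pruned
subgraphs of $U$ come from distinct nonempty sets of these edges. Hence
$j<8^{\ord(U)}$. For $j=8^s$ this forces $\ord(U)\ge s+1$, so
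$\EE[N(U,G)]=O(n^{-s-1})$ by (A2). This proves (1), and (2) follows by taking
expected values in \eqref{eq_bonf} with $Y$ in place of $X$.

For (3), if no member of $\Psi$ occurs, then $\EE[Y]=0$ for large $n$ by (A2).
Otherwise (A2) and \eqref{eq_unions} show that $n^{j_0}\EE[Y]$ has a positive
limit. Take $J=8^{j_0}$, and take expected values in
$$
\frac YJ-\binom YJ\le\II_{Y>0}\le Y .
$$
The claim now follows from (1). \qed

\section{Proof of Theorem~\ref{th_moment}}\label{se_moment}

Fix $j\ge0$. By Lemma~\ref{le_finite}, we may fix an integer $L\ge2$ such that
every minimal tangle has fewer than $L$ edges.

\subsection{Configurations}

A {\em configuration of length $k$} in a graph is a pair $(A,w)$, where $A$ is
a set of $j$ minimal tangles in that graph and $w$ is a certified walk of
length $k$. Thus $f_j(k,n)$ is the expected number of configurations of length
$k$ in $G$.

The {\em support} of $(A,w)$ is the union of the members of $A$ and the visited
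subgraph of $w$. It is pruned, has at most $k+jL$ edges, and has order less
than $r+jL$. Its branch vertices and the first vertex of $w$ form a set that
meets every component. The skeleton of the support on this set is called the
{\em skeleton of $(A,w)$}. It has at most $2(r+jL)$ vertices, so only finitely
many skeleta arise up to isomorphism.

For a pruned graph $T$ with edge lengths $\ell$, let $\cK(T,\ell)$ be the set
of configurations in $\VLG(T,\ell)$ whose support is the whole graph and whose
skeleton has vertex set $V_T$. By Subsection~\ref{su_skeleta}, we may regard
each of these as a set $A$ of subgraphs of $T$ together with a walk $w$ in $T$;
its length is then $|w|_\ell$. For a wording $W$ of $T$, let $\kappa(W,k)$ be
the number of configurations of length $k$ in $\cK(T,\ell_W)$.

Consider a configuration in a cover $G$, together with an isomorphism from $T$
to its skeleton. Projecting the paths of the support to $B$ gives a wording $W$
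of $T$. The isomorphism extends uniquely to an injection $T_W\to G$ over $B$
whose image is the support, and the configuration pulls back to an element of
$\cK(T,\ell_W)$. Conversely, a wording, an injection and an element of
$\cK(T,\ell_W)$ determine the configuration and the isomorphism. Hence
\begin{equation}\label{eq_count}
f_j(k,n)=\sum_T\frac1{\#\Aut(T)}\sum_W\kappa(W,k)\,\EE[N(T_W,G)],
\end{equation}
where $T$ runs over the skeleta, up to isomorphism, and $W$ over the wordings
of $T$. For each $k$ the sum is finite.

\subsection{Truncating the Edge Lengths}

Call an edge $e$ of $T$ {\em long} if $\ell(e)\ge L$, and {\em short}
otherwise. Half-loops are short.

\begin{lemma}\label{le_trunc}
Let $\xi(e)=\min(\ell(e),L)$. Then $\cK(T,\ell)=\cK(T,\xi)$, and for each
$(A,w)$ in this set, $w$ traverses every long edge.
\end{lemma}
\begin{proof}
A minimal tangle in $\VLG(T,\ell)$ or $\VLG(T,\xi)$ is pruned and has fewer
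than $L$ edges. So it subdivides a subgraph of $T$ that has only short edges,
and on these $\ell=\xi$. Hence the same subgraphs of $T$ give minimal tangles
for $\ell$ and for $\xi$. Once these subgraphs are known, no condition for
membership in $\cK(T,\ell)$ involves the lengths; in particular, $w$ is
certified iff its visited subgraph has order less than $r$ and contains none of
them. Finally, a long edge lies in the support but in no member of $A$, so $w$
traverses it.
\end{proof}

\subsection{The Generating Function of a Coefficient}

Let $\omega(S)$ be $1$ if $S$ occurs and $0$ if not. For $\gamma$ any of the
functions $\omega,c_0,c_1,\ldots$ on pruned $B$-graphs, put
$$
\Phi_\gamma(k)=\sum_T\frac1{\#\Aut(T)}\sum_W\kappa(W,k)\,\gamma(T_W).
$$

\begin{lemma}\label{le_key}
The function $\Phi_\gamma$ is $(B,\nu)$-bounded with bases in $\Lambda$, and is
of growth $\mu$.
\end{lemma}
\begin{proof}
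We first note that on each $B$-type, $\gamma(T_W)$ is a polynomial in the
letter counts of the words $W(e)$. By (A4) it is a polynomial in $\mathbf a$
and $\mathbf b$, and $\mathbf a$ is linear in the letter counts. As for
$\mathbf b$, for each $v\in V_B$ we have
$$
\sum_{t(f)=v}a(f)=2b(v)+\sum_{x\text{ over }v}\bigl(\deg(x)-2\bigr).
$$
A vertex $x$ that contributes to the last sum lies on two distinct edges of
$T$. The words on these edges can be varied independently within the type, so
the image of $x$ in $B$ cannot vary. Thus the last sum is constant on the type,
and $\mathbf b$ is an affine function of $\mathbf a$ there.

Now divide the wordings into finitely many classes by fixing $T$, the $B$-type,
the set $E'$ of long edges, and the words on the short edges. In one class the
truncated lengths $\xi$ are fixed, and the words $u_e=W(e)$, for $e\in E'$,
range independently over the words of $\cR(e)$ of length at least $L$. Also,
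$\gamma(T_W)$ is a linear combination of products $\prod_{e\in E'}p_e(u_e)$ of
weights. For the first claim it suffices to treat one class and one product.

We have $|w|_{\ell_W}=|w|_\xi+\sum_{e\in E'}m_w(e)(|u_e|-L)$. So by
Lemma~\ref{le_trunc}, the contribution to $\sum_k\Phi_\gamma(k)z^k$ is a
constant times the power series
\begin{equation}\label{eq_series}
F(z)=\sum_{(A,w)\in\cK(T,\xi)}z^{|w|_\xi}\prod_{e\in E'}Q_e\bigl(z^{m_w(e)}\bigr),
\qquad
Q_e(x)=\sum_{\substack{u\in\cR(e)\\|u|\ge L}}p_e(u)\,x^{|u|-L},
\end{equation}
in which every $m_w(e)$ is at least $1$. By Lemma~\ref{le_regular}, $Q_e$ is
rational, and its poles have the form $1/\lambda$ with $\lambda\in\Lambda$ and
$|\lambda|\le\mu$. Let $q_e$ be its denominator in lowest terms, and let
$q=\prod_{e\in E'}q_e$.

Fix $0<\rho<1/\nu$, and consider $q_e(z)Q_e(z^m)$ on the disc $|z|\le\rho$. For
$m=1$ it is a polynomial. For $m\ge2$ we have $|z^m|\le\rho^2<1/\mu$, because
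$\nu\ge\mu^{1/2}$. So these functions are holomorphic and are bounded uniformly
in $m\ge1$. The term of $q(z)F(z)$ indexed by $(A,w)$ is therefore
$O(\rho^{|w|_\xi})$, uniformly on the disc.

There are finitely many choices of $A$. Each $w$ is certified, so it is an SNBC
walk in one of the finitely many subgraphs of $\VLG(T,\xi)$ that have
$\mu_1<\nu$. By \eqref{eq_criterion}, $\sum_{(A,w)}\rho^{|w|_\xi}$ converges.
The Weierstrass $M$-test now shows that $qF$ is holomorphic in $|z|<1/\nu$.

Hence $F$ is meromorphic in $|z|<1/\nu$, with poles only at roots of $q$. The
principal part at a pole $1/\lambda$ has Taylor coefficients $p(k)\lambda^k$
for a polynomial $p$. After these finitely many principal parts are subtracted,
what remains is holomorphic in $|z|<1/\nu$, so its coefficients are of growth
$\nu$. This proves the first claim.

If $\nu\le\mu$, the second claim follows from the first. Suppose $\nu>\mu$.
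Only graphs $T_W$ that occur contribute to $\Phi_\gamma$, and these have
$\mu_1\le\mu$ by \eqref{eq_trivial}. So $\Phi_\gamma=0$ if $j\ge1$. If $j=0$,
then $\Phi_\gamma$ is the same function for all $\nu>\mu$. By the first claim
it is of growth $\nu$ for all such $\nu$, and hence of growth $\mu$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem~\ref{th_moment}}

Apply (A2) with $s=r+jL$; we may assume that its function $g$ is
non-decreasing. Each $T_W$ with $\kappa(W,k)\ne0$ has order less than $s$ and
at most $k+jL$ edges. So for a suitable $C'$ and all $1\le k\le n^{1/2}/C'$, we
may substitute (A2) into \eqref{eq_count} to get
$$
\Bigl|f_j(k,n)-\sum_{i<s}\Phi_{c_i}(k)/n^i\Bigr|
\le g(k+jL)\,\Phi_\omega(k)/n^s .
$$
By Lemma~\ref{le_key}, the coefficients $\Phi_{c_i}$ with $i<r$ have the
required form. By the same lemma, the terms with $i\ge r$ and the right-hand
side are bounded by $n^{-r}$ times a function of growth $\mu$.

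It remains to find $\Phi_{c_0}$. If $c_0(T_W)\ne0$, then $T_W$ has order zero
and so has no branch vertex. This forces $j=0$, and $T$ is then a single
whole-loop, with $\#\Aut(T)=2$. For a wording of length $k'$ we have
$\kappa(W,k)=2$ if $k'$ divides $k$, and $\kappa(W,k)=0$ otherwise. The cycle
$T_W$ is \'etale iff its word is SNBC, so exactly $\Trace(H_B^{k'})-h(k')$
wordings of length $k'$ occur. Each has $c_0(T_W)=1$ by (A3). This gives the
first formula in \eqref{eq_c0}. The second follows because each proper divisor
of $k$ contributes $O(\mu^{k/2})$. \qed

\section{Conclusion of the Proofs of Theorems~\ref{th_main}
and~\ref{th_extra}}\label{se_end}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $\Psi$ consist of the minimal tangles, with all their $B$-graph structures.
By Lemma~\ref{le_finite}, Theorem~\ref{th_ind} applies, and $Y=X$.

In a tangle-free graph, every SNBC walk whose visited subgraph has order less
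than $r$ is certified. So
$$
\II_{X=0}\Trace(H_G^k)=\II_{X=0}\cert(G,k)+\II_{X=0}\snbc_{\ge r}(G,k).
$$
Multiply \eqref{eq_bonf}, with $J=8^r$, by $\cert(G,k)$, and bound
$\cert(G,k)$ on the right by \eqref{eq_trivial}. Taking expected values gives
$$
\Bigl|f(k,n)-\sum_{j<J}(-1)^jf_j(k,n)\Bigr|
\le(\#\Edir_B)\,n\mu^k\,\EE\binom XJ+\EE[\snbc_{\ge r}(G,k)] .
$$
By Theorem~\ref{th_ind}(1) and (A1), for $k\le n/4$ the right-hand side is at
most $n^{-r}$ times a function of growth $\mu$. Part (1) now follows from
Theorem~\ref{th_moment}.

The expansion in part (2) exists by Theorem~\ref{th_ind}(2). If $j_0\ge r$, no
member of $\Psi$ occurs, so $X=0$ for large $n$. If $j_0<r$, a tangle of order
$j_0$ that occurs contains a minimal one, which also occurs and has no larger
order. So $j_0$ is the least order of a member of $\Psi$ that occurs, and
$j_0\ge1$. By Theorem~\ref{th_ind}(3), $1-\Prob[X=0]$ lies between two positive
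multiples of $n^{-j_0}$. Hence the constant term is $1$, and the next nonzero
coefficient is $\widetilde c_{j_0}<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_extra}]
Apply Theorem~\ref{th_ind}(3) with $\Psi=\{S\}$.
\end{proof}

\section{Remarks on the Eigenvalues of a Model}\label{se_eigs}

Call the reciprocals of the poles of $F_{R,1}$ the {\em counting eigenvalues}
of $R$. Apart from $0$, which plays no role, these are the eigenvalues defined
in \cite{FK3}. A single language can have other eigenvalues. For instance, let
$R$ consist of the words of even length in the letters $a,b$ and the words of
odd length in the letters $c,d$. It has $2^k$ words of length $k$, but these
contain the letter $a$ a total of $k(2^k+(-2)^k)/4$ times. This is why we allow
weights. The next proposition recovers Theorem~\ref{th_main} in terms of
counting eigenvalues.

\begin{proposition}\label{pr_eigs}
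Consider an algebraic model.
\begin{enumerate}
\item The chosen $B$-types can be refined, preserving (A4), so that every
element of $\Lambda$ is a counting eigenvalue of one of the new languages.
\item For any choice of $B$-types in (A4), every eigenvalue $\lambda$ of $H_B$
with $|\lambda|>\mu^{1/2}$ is a counting eigenvalue of one of the languages.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For each language $R=\cR(e)$, take a deterministic automaton accepting it,
delete the states that lie on no accepting path, and let $M$ be the adjacency
matrix. For each state $y$, choose a word $\alpha_y$ leading from the initial
state to $y$ and a word $\beta_y$ leading from $y$ to an accepting state. Let
$R_y\subset R$ consist of the words $\alpha_yu\beta_y$, where $u$ leads from
$y$ to $y$. Then $R_y$ is regular and has $(M^k)_{yy}$ words of length
$k+|\alpha_y\beta_y|$.

If $\lambda$ is an eigenvalue of $R$, then by Lemma~\ref{le_regular} the series
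$\sum_k\Trace(M^k)x^k$ has a pole at $1/\lambda$. So $\lambda$ is a counting
eigenvalue of some $R_y$. Partition $R$ into the atoms of the Boolean algebra
generated by the $R_y$; then $\lambda$ is a counting eigenvalue of some atom.
Doing this on every edge splits each type into finitely many types, on which
(A4) still holds.

(2) Let $T$ be a single whole-loop. The wordings of $T$ that occur form a
disjoint union of some of the chosen languages, and there are
$\Trace(H_B^k)-h(k)$ of length $k$. By (A3), their generating function has a
pole at $1/\lambda$. Hence so does that of one of these languages.
\end{proof}

A model is {\em strongly algebraic} \cite{FK3} when, among other conditions,
the pruned $B$-graphs that occur are the \'etale ones without half-loops, and
on these each $c_{\ord(S)+i}(S)$ is a single polynomial in
$(\mathbf a_S,\mathbf b_S)$. The permutation model is an example. For such a
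model we may take the types that prescribe only the first and last letter of
each word. Their languages are accepted by automata that remember only the last
letter read, so $\Lambda$ consists of eigenvalues of $H_B$. The bases produced
by Lemma~\ref{le_key} exceed $\nu$ in absolute value. So by
Proposition~\ref{pr_eigs}(2), they are counting eigenvalues for every choice of
types.

\end{document}
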